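\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Trans}{\mathbf{S}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Wr}{\operatorname{Wr}}

\title[Spectral Equations for Multi-Point KP Wave Functions]{Spectral Difference Equations for Multi-Point KP Wave Functions and a Characterization of Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasman proved that the wave function of a KP soliton is an eigenfunction of operators that differentiate and translate the spectral parameter. His operators change with the higher KP times. We show that, for every $N$, the soliton wave function with $N$ spectral parameters is an eigenfunction of translational-differential operators which do not depend on the first $N$ times. We determine all of their eigenvalues by $N$ congruences modulo the tau function. For $N\geq2$ we also prove a converse, which is false for $N=1$: one such equation, with an eigenvalue that is not a polynomial in $x$, forces an arbitrary solution of the KP hierarchy to be a soliton.
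\end{abstract}

\maketitle

\section{Introduction}

\subsection{KP Solitons and Bispectrality}

Put $\xi(t,z)=\sum_k t_kz^k$, $x=t_1$, $y=t_2$ and $[u]=(u,u^2/2,u^3/3,\ldots)$. A \emph{tau function} of the KP hierarchy is a nonzero formal power series $\tau$ satisfying
\begin{equation}\label{bilinear}
\operatorname{Res}_{z}\ \tau(t'-[z^{-1}])\,\tau(t+[z^{-1}])\,e^{\xi(t'-t,z)}\,dz=0 .
\end{equation}
Its wave function is $\psi=e^{\xi(t,z)}\tau(t-[z^{-1}])/\tau(t)$.

Let $\D$ be the span of the functionals $\Delta(j,\lambda):f\mapsto f^{(j)}(\lambda)$ on functions of $z$. A subspace $C\subset\D$ with basis $c_1,\ldots,c_n$ gives the tau function
$$
\tau_C=\Wr\bigl(c_1(e^{\xi}),\ldots,c_n(e^{\xi})\bigr),
$$
where the Wronskian is taken in $x$. We call $\tau$ a \emph{soliton} if it is a constant multiple of $\tau_C\,e^{-\xi(t,\beta_1)-\cdots-\xi(t,\beta_n)}$ for some $C$ and some $\beta_i\in\C$. These are the tau functions of the rational Grassmannian \cite{SW,W}. They include the pure solitons and their rational degenerations.

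The wave function $\psi_C$ of $\tau_C$ is an eigenfunction of a ring of differential operators in $x$. Following Duistermaat and Gr\"unbaum \cite{DG}, one calls it \emph{bispectral} if it also satisfies an eigenvalue equation in $z$. Wilson \cite{W} showed that there is a differential equation of this kind exactly when $C$ has a basis of functionals each supported at one point. Reach \cite{R1} found difference equations for KdV solitons. Kasman \cite{K} then treated every $C$.

\begin{theorem}[Kasman]\label{thm:K}
At $t_2=t_3=\cdots=0$, each $\psi_C$ satisfies equations $\Lambda\psi_C=\pi(x)\psi_C$, where $\Lambda$ is a finite sum of translations in $z$ composed with differential operators in $z$ with rational coefficients. Here $\pi=g\tau_C$, and $g$ is any polynomial-exponential function that clears the denominators in a certain factorization of a constant coefficient operator.
\end{theorem}

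This leaves three questions. The higher times enter through $C$, so $\Lambda$ changes with them: is there an equation in which they appear in the eigenvalue instead? Which functions $\pi$ occur? Do such equations single out the solitons?

We answer these questions using several spectral parameters $z_1,\ldots,z_N$. Let $p_k=z_1^k+\cdots+z_N^k$ and $t\cdot p=t_1p_1+\cdots+t_Np_N$. The \emph{$N$-point wave function} of $\tau$ is
\begin{equation}\label{Psi}
\Psi_N=\frac{T}{\tau(t)}\,e^{t\cdot p},\qquad T=\tau\bigl(t-[z_1^{-1}]-\cdots-[z_N^{-1}]\bigr).
\end{equation}
It is symmetric in the $z_i$, so we may regard it as a function of $p=(p_1,\ldots,p_N)$. We study the equation
\begin{equation}\label{eigen}
\Lambda\Psi_N=\pi(t)\Psi_N ,
\end{equation}
where $\Lambda$ is a translational-differential operator in $p$, with rational coefficients, that does not depend on $t_1,\ldots,t_N$. There are two results.

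First, let $\tau$ be a soliton, regarded as a function of at least three times. Then $\pi$ occurs in \eqref{eigen} if and only if it is polynomial-exponential and
$$
\pi(t-[u])\equiv\pi(t)\pmod{\tau,\ u^{N+1}}
$$
(Theorem~\ref{thm:main}). In particular every polynomial-exponential multiple of $\tau^{N+1}$ occurs. For $N=3$ the operators are independent of all three variables of the KP equation.

Second, let $\tau$ be any tau function and let $N\geq2$. Then \eqref{eigen} holds for some $\pi$ that is not a polynomial in $x$ if and only if $\tau$ is a soliton (Theorem~\ref{thm:converse}). No commuting operators and no spectral curve are assumed.

\subsection{Notation}

Fix $M\geq N\geq1$. From now on $t=(t_1,\ldots,t_M)$, and the later times are set to zero after all shifts and derivatives have been taken. The times $t_{N+1},\ldots,t_M$ are parameters. Theorem~\ref{thm:K} concerns the case $M=N=1$.

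Let $E$ be the ring of \emph{polynomial-exponential} functions, the finite sums of terms $f(t)e^{\lambda\cdot t}$ with $f$ a polynomial and $\lambda\in\C^M$. Let $\F\supset E$ be the fraction field of $\C[[t]]$. We write $\T$ for the ring of finite sums
\begin{equation}\label{Lambda}
\Lambda=\sum_i r_i(p)\,f_i(\partial_{p_1},\ldots,\partial_{p_N},t_{N+1},\ldots,t_M),\qquad r_i\in\C(p),\ f_i\in E .
\end{equation}
Here $e^{\lambda\cdot\partial_p}$ is the translation $\Trans_\lambda:p\mapsto p+\lambda$. We call $\pi\in\F$ an \emph{eigenvalue} of $\Psi_N$ if \eqref{eigen} holds for some $\Lambda\in\T$.

Define differential operators $D_j$ by $f(t-[u])=\sum_j u^jD_jf$. Thus $D_j$ involves only $t_1,\ldots,t_j$, and
$$
D_0=1,\qquad D_1=-\partial_x,\qquad D_2=\tfrac12(\partial_x^2-\partial_y).
$$

We use the following standard facts \cite{DJKM,Sa,SW}, with $\partial=\partial_x$. A tau function does not vanish identically on the $x$-axis. One has $\psi=Ke^{\xi}$ with $K=1+\sum_{j\ge1}a_j\partial^{-j}$ and $a_1=-\tau_x/\tau$. The adjoint wave function is
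$$
\psi^*=(K^*)^{-1}e^{-\xi}=e^{-\xi}\,\tau(t+[z^{-1}])/\tau(t).
$$
With $B_k=(K\partial^kK^{-1})_+$, these functions satisfy
\begin{equation}\label{flows}
\partial_{t_k}\psi=B_k\psi,\qquad \partial_{t_k}\psi^*=-B_k^*\psi^*,\qquad B_2=\partial^2+U,\quad U=-2\partial_xa_1 .
\end{equation}
The restriction of $K$ to the $x$-axis determines $\tau$ up to a constant factor, and every such operator with $a_j\in\C[[x]]$ occurs.

\section{Translational Bispectrality of $\C[\partial_{t_1},\ldots,\partial_{t_N}]$}

The function $e^{t\cdot p}$ is an eigenfunction of the constant coefficient operators in $t$ and also of those in $p$. As in \cite{BHY,K,KR}, we encode this in an anti-isomorphism.

Let $\ee_j$ be the elementary symmetric functions of $z_1,\ldots,z_N$, and let $s_j=\ee_{N-j}/\ee_N$ be those of $z_1^{-1},\ldots,z_N^{-1}$. Put $s_j=0$ for $j>N$. Give $z_i$ the \emph{weight} $-1$, so that $s_j$ has weight $j$. Since
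\begin{equation}\label{newton}
\sum_j(-u)^j\ee_j=\prod_i(1-uz_i)\equiv\exp\Bigl(-\sum_{k\le N}p_ku^k/k\Bigr)\pmod{u^{N+1}},
\end{equation}
we have $\partial_{p_k}\ee_j=(-1)^{k-1}\ee_{j-k}/k$, and therefore
\begin{equation}\label{ds}
\partial_{p_k}s_j=\frac{(-1)^{k-1}}{k}\,(s_{j+k}-s_js_k).
\end{equation}
So $\partial_{p_k}$ raises weights by $k$. The usual composition of symbols,
$$
a\circ a'=\sum_{\alpha\in\mathbb{N}^N}\frac1{\alpha!}\,\partial_p^\alpha a\ \partial_t^\alpha a' ,
$$
therefore defines an associative product on $\mathcal P=\F[[s_1,\ldots,s_N]][s_N^{-1}]$. Juxtaposition will denote the commutative product of symbols.

The lowest weight term of $a\circ a'$ is the product of the lowest weight terms of $a$ and $a'$. Hence $\mathcal P$ has no zero divisors, and every element of $\F[[s]]$ with nonzero constant term is invertible. This applies to $T$. The subring $\F[p]$ is the ring of differential operators in $t_1,\ldots,t_N$, with $p_k$ standing for $\partial_{t_k}$.

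If $r\in\C(p)$ and $f\in E$, then $r\circ f$ is a finite sum of elements of $E$ times derivatives of translates of $r$. So $E\otimes\C(p)$ is also a ring under $\circ$. For $\sigma=\sum f_ir_i$ in this ring, let $b(\sigma)$ be the operator \eqref{Lambda}. Translations act on series by Taylor's formula, and the Leibniz rule gives
$$
b(\sigma)\bigl[a\,e^{t\cdot p}\bigr]=(a\circ\sigma)\,e^{t\cdot p},\qquad a\in\mathcal P ,
$$
where $a\circ\sigma$ means $\sum(a\circ f_i)r_i$. The map $b:E\otimes\C(p)\to\T$ is an anti-isomorphism.

\begin{lemma}\label{lem:symbol}
Let $\tau$ be any tau function. For $\pi\in\F$ put
$$
\sigma_\pi=T^{-1}\circ\pi T\in\F[[s]].
$$
Then $\pi$ is an eigenvalue if and only if $\sigma_\pi\in E\otimes\C(p)$. In that case $\pi\in E$, the symbol $\sigma_\pi$ is regular at $s=0$ and lies in $E[[s]]$, and the only operator satisfying \eqref{eigen} is $\Lambda_\pi=b(\sigma_\pi)$. The eigenvalues form a ring, and the operators $\Lambda_\pi$ commute.
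\end{lemma}

\begin{proof}
For $\Lambda=b(\sigma)$, equation \eqref{eigen} says $T\circ\sigma=\pi T$. Choose $0\ne d\in\C[p]$ with $\sigma d\in E[p]$. The equation is equivalent to $T\circ(\sigma d)=T\circ(\sigma_\pi d)$, that is, to $\sigma=\sigma_\pi$.

Write $\sigma_\pi=\sum f_ir_i$ with the $f_i$ linearly independent over $\C$. Each $r_i$ is then a power series in $s$, so it is regular at $s=0$. The constant term of $\sigma_\pi$ is $\pi$, so $\pi\in E$. Finally, $\pi\mapsto\sigma_\pi$ is a ring homomorphism.
\end{proof}

\section{Translational Bispectrality of Multi-Point Solitons}

Multiplying $\tau$ by $e^{-\xi(t,\beta)}$ multiplies $\Psi_N$ by a rational function of $p$, which does not change the eigenvalues. So in this section we take $\tau=\tau_C$.

Row operations give
\begin{equation}\label{wronskian}
\Wr\bigl(c_1(e^\xi),\ldots,c_n(e^\xi),e^{\xi(t,z_1)},\ldots,e^{\xi(t,z_N)}\bigr)=P\,\Omega ,
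\end{equation}
where
$$
P=T\,\ee_N^n,\qquad \Omega=\prod_{i<j}(z_j-z_i)\ \prod_ie^{\xi(t,z_i)} .
$$
The symbol $P$ lies in $E[p]$, and its part of highest degree in the $z_i$ is $\tau\ee_N^n$.

Let $A_C$ be the ring of polynomials $f(z)$ such that $c(f\,\cdot)\in C$ for all $c\in C$. Fix a monic polynomial $q$ with $c(q\,\cdot)=0$ for all $c\in C$, and put $\qq=q(z_1)\cdots q(z_N)$. The first lemma extends the factorization used in \cite{K} to $N$ variables.

\begin{lemma}\label{lem:factor}
There is a differential operator $Q\in\F[p]$ with $\qq=Q\circ P$. For every symmetric $f\in A_C^{\otimes N}$ there is a differential operator $L_f$ in $t_1,\ldots,t_N$ with $L_f\Psi_N=f\Psi_N$.
\end{lemma}

\begin{proof}
Let $I$ be the set of $g\in\F[p]$ such that $g\Omega$ is annihilated by every $c\in C$ acting in $z_1$. By antisymmetry the same then holds in each $z_i$. The functionals commute with derivatives in $t$, so $I$ is a left ideal. It contains $P$, by \eqref{wronskian}. We claim that $P$ generates it.

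Since $\tau\neq0$, a nonzero $h\in\F[z]$ with $c(he^\xi)=0$ for all $c\in C$ has degree at least $n$. So the space of such $h$ has a basis whose degrees are distinct and at least $n$. For $g\in I$, the polynomial $g\prod_{i<j}(z_j-z_i)$ lies in the $N$th tensor power of this space. Its part of highest degree is therefore divisible by $\ee_N^n$, and so is that of $g$.

Write the latter as $g_0\ee_N^n$. Then $g-(g_0/\tau)\circ P$ is an element of $I$ of smaller degree, and the claim follows by induction. Both $\qq$ and $Pf$ lie in $I$, which gives the two statements.
\end{proof}

Thus $\Psi_N$ is an eigenfunction of a commutative ring of partial differential operators, and any equation \eqref{eigen} makes it bispectral.

\begin{lemma}\label{lem:poles}
For $\pi\in E$ the following are equivalent:
\begin{enumerate}
\item $\pi$ is an eigenvalue;
\item $\sigma_\pi\in E[[s]]$;
\item the differential operator $Q\circ\pi P$ has coefficients in $E$.
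\end{enumerate}
When they hold,
\begin{equation}\label{formula}
\Lambda_\pi=\ee_N^{-n}\circ b(Q\circ\pi P)\circ\frac{\ee_N^{n}}{\qq}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:symbol} shows that (1) implies (2). Since $P=T\circ\ee_N^n$ and $Q\circ P=\qq$, we have
$$
Q\circ\pi P=(\qq\,\ee_N^{-n})\circ\sigma_\pi\circ\ee_N^n .
$$
So (2) implies (3). If (3) holds, solving this identity for $\sigma_\pi$ shows that $\sigma_\pi\in E\otimes\C(p)$. This gives (1) and \eqref{formula}.
\end{proof}

To make condition (3) explicit we use the hypothesis
\begin{equation}\label{H}
\tau_x\ \text{is not a zero divisor in}\ E/\tau E .
\end{equation}

\begin{lemma}\label{lem:H}
Hypothesis \eqref{H} holds for every $C$ if $M\geq3$. It also holds if $M=1$ and the zeros of $\tau$ are simple.
\end{lemma}

\begin{proof}
Any finite subset of $E$ lies in a ring $\C[t][e^{\lambda\cdot t}:\lambda\in G]$, with $G\subset\C^M$ a finitely generated group. This ring has unique factorization. So if \eqref{H} fails, then $\tau$ and $\tau_x$ share an irreducible factor $f$ in such a ring. By Hadamard's theorem a non-unit has a zero, and this settles the case $M=1$. Now let $M\geq3$.

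Suppose that $f$ divides $f_x$. Comparing degrees and Newton polytopes shows that $f_x/f$ is constant. Then $f$, and hence $\tau$, vanishes on a whole line parallel to the $x$-axis. This is impossible, because the $c_j(e^\xi)$ are linearly independent functions of $x$ for all values of the other times.

So $f$ does not divide $f_x$, and $f$ has multiplicity $m\geq2$ in $\tau$. The function $v=\log\tau$ satisfies the KP equation in the form
$$
v_{xxxx}+6v_{xx}^2+3v_{yy}-4v_{xt_3}=0 .
$$
The leading polar term of the left side along $f$ is $6m(m-1)f_x^4/f^4$. This does not vanish, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\tau$ be a soliton, and assume $M\geq3$ or, more generally, \eqref{H}. Then $\pi$ is an eigenvalue of $\Psi_N$ if and only if $\pi\in E$ and
\begin{equation}\label{criterion}
D_j\pi\in\tau E\qquad\text{for } j=1,\ldots,N .
\end{equation}
For $\tau=\tau_C$ the corresponding operator is given by \eqref{formula}.
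\end{theorem}

\begin{proof}
By Lemma~\ref{lem:symbol} we may assume that $\pi\in E$. We work in the ring $\mathcal E=E[[s]][s_N^{-1}]$. Congruences are modulo the right ideal $\tau\mathcal E$.

\emph{Step 1: an operator that annihilates $T$ modulo $\tau$.} Define $h_j\in E$ and $T_l\in\mathcal E$ by
$$
\tau(t+[u])=\sum_jh_ju^j,\qquad T(t-[u])\prod_i(1-uz_i)=\sum_lT_lu^l .
$$
Thus $h_0=\tau$ and $h_1=\tau_x$. By \eqref{newton}, for $l\le N$ the symbol of $D_l$ is $d_l=(-1)^l\ee_l$, and $T_l=d_l\circ T$.

Put $t'=t-\sum_i[z_i^{-1}]$ in \eqref{bilinear}. The exponential factor becomes $\prod_i(1-z/z_i)$. With $u=1/z$, the identity then says that $\sum_{l=0}^{N+1}h_{N+1-l}T_l=0$. Hence the operator
$$
\rho=\sum_{l=0}^Nh_{N+1-l}\,d_l
$$
satisfies $\rho\circ T=-\tau T_{N+1}\equiv0$.

\emph{Step 2: division by $T$.} We claim that an element $X\in E[[s]]$ lies in $T\circ E[[s]]$ if and only if $\rho\circ X\equiv0$. One direction follows from Step 1.

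For the other, let $X_0$ be the lowest weight part of $X$. The lowest weight term of $\rho$ is $\pm\tau_x/s_N$, so $\rho\circ X\equiv0$ gives $\tau_xX_0\equiv0$. By \eqref{H}, $X_0=\tau Y_0$ with $Y_0\in E[s]$. The difference $X-T\circ Y_0$ satisfies the same congruence and begins in higher weight. Iterating gives $X=T\circ(Y_0+Y_1+\cdots)$.

By Lemma~\ref{lem:poles}, it follows that $\pi$ is an eigenvalue if and only if $\rho\circ\pi T\equiv0$.

\emph{Step 3: the congruences.} The operators $D_j$ obey the rule $D_j(\pi f)=\sum_iD_i\pi\,D_{j-i}f$. Together with Step 1 this gives
\begin{equation}\label{gamma}
\rho\circ\pi T\equiv\sum_{l=0}^{N-1}\gamma_lT_l,\qquad \gamma_l=\sum_{i=1}^{N-l}h_{N+1-l-i}\,D_i\pi .
\end{equation}
If \eqref{criterion} holds, then every $\gamma_l\equiv0$, and $\pi$ is an eigenvalue.

Conversely, suppose that the sum in \eqref{gamma} is congruent to zero. Give $u$ weight one. Then $T(t-[u])$ equals $\tau-\tau_x(s_1+u)$ plus terms of weight at least two. So, for $0\le l\le N-1$,
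$$
T_l\equiv(-1)^{l+1}\tau_x\,\frac{s_1s_{N-l}-s_{N-l+1}}{s_N}+(\text{terms of weight}>1-l).
$$
The displayed fraction is nonzero and has weight $1-l$. If $l$ were the largest index with $\gamma_l\not\equiv0$, the terms of weight $1-l$ in \eqref{gamma} would give $\tau_x\gamma_l\equiv0$, contrary to \eqref{H}. So all $\gamma_l\equiv0$.

Finally, $\gamma_{N-j}$ is the sum of $\tau_xD_j\pi$ and multiples of $D_1\pi,\ldots,D_{j-1}\pi$. Induction on $j$, using \eqref{H} again, gives \eqref{criterion}.
\end{proof}

The next statement needs no hypothesis on $M$.

\begin{corollary}\label{cor:all}
Let $C\subset\D$ be any finite dimensional subspace and let $M\geq N$.
\begin{enumerate}
\item Every element of $\tau^{N+1}E$ is an eigenvalue of $\Psi_N$.
\item If $N=1$, every $\pi\in E$ with $\pi_x\in\tau E$ is an eigenvalue.
\item If $C$ has a basis of functionals each supported at one point, then $\Psi_N$ is an eigenfunction of a ring of differential operators in $p$ whose eigenvalues form a nonzero ideal of $\C[t]$.
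\end{enumerate}
\end{corollary}

\begin{proof}
For $M\geq3$, parts (1) and (2) follow from \eqref{criterion}, since $\tau(t-[u])$ is divisible by $u$ modulo $\tau$.

For $M<3$, let $\tilde\tau$ be the same tau function in three times. Extend $\pi=\tau^{N+1}g$ to $\tilde\tau^{N+1}g$ in case (1). In case (2), where $\pi_x=\tau g$, extend $\pi$ to $\pi|_{x=0}+\int_0^x\tilde\tau g\,dx$. Apply the theorem, and set the added parameters to zero in the identity $T\circ\sigma_\pi=\pi T$.

In case (3) we have $\tau=e^{\lambda\cdot t}\tau_0$ with $\tau_0$ a polynomial, and $e^{-\lambda\cdot t}T$ has polynomial coefficients. For $\pi\in\tau_0^{N+1}\C[t]$ the coefficients of $\sigma_\pi$ then lie in $\C(t)\cap E=\C[t]$. So $\Lambda_\pi$ involves no translations.
\end{proof}

The exponent $N+1$ cannot be lowered. If \eqref{H} holds and $\tau$ is not a unit, then $D_m\tau^m\equiv(-\tau_x)^m\not\equiv0$, so $\tau^m$ is not an eigenvalue for $1\le m\le N$.

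\section{Translational Bispectrality Characterizes Solitons}

In this section $\tau$ is an arbitrary tau function and $N\geq2$. We assume that $\Psi_N$ has an eigenvalue $\pi$ which is not a polynomial in $x$. By Lemma~\ref{lem:symbol}, $\pi\in E$. We will need the following result \cite[Section 2]{SS}.

\begin{theorem}[Sch\"afke and Singer]\label{thm:SS}
Suppose that $f\in\C((z^{-1}))$ satisfies both a nontrivial homogeneous linear differential equation and a nontrivial homogeneous linear difference equation for the shift $z\mapsto z+1$, each with coefficients in $\C(z)$. Then $f$ is rational.
\end{theorem}

By \eqref{ds}, setting $s_3=\cdots=s_N=0$ is compatible with $\circ$. It turns the identity $T\circ\sigma_\pi=\pi T$ into the same identity for two points, with $t_3,\ldots,t_M$ as parameters. So we may assume that $N=2$.

Put $z=z_1$ and $\epsilon=1/z_2$. Since $\sigma_\pi$ is regular at $s=0$, it has an expansion
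$$
\sigma_\pi=\sigma_0+\epsilon\sigma_1+\cdots,\qquad\sigma_i\in E\otimes\C(z).
$$
We identify $\F((z^{-1}))$ with the pseudo-differential operators in $x$, so that $z$ stands for $\partial$ and $K=\psi e^{-\xi}$. For the rest of this section $\circ$ is the composition of these operators, and $\circ_2$ is the two-variable product. Define
$$
\delta(Y)=Y_y-[\partial^2,Y]=Y_y-2zY_x-Y_{xx},\qquad\delta_U(Y)=Y_y-[\partial^2+U,Y].
$$
Both are derivations for $\circ$. By \eqref{flows},
\begin{equation}\label{intertwine}
K^{-1}\circ\delta_U(Y)\circ K=\delta(K^{-1}\circ Y\circ K).
\end{equation}

The second spectral parameter is used only in the next lemma.

\begin{lemma}\label{lem:extra}
Let $B=\delta_U(\pi)=\pi_y-\pi_{xx}-2\pi_x\partial$ and $B'=\pi_x-\frac12xB$. Then
\begin{align*}
K^{-1}\circ\pi\circ K&=\sigma_0,\\
K^{-1}\circ B\circ K&=\delta(\sigma_0),\\
K^{-1}\circ B'\circ K&=\sigma_1+\partial_x\sigma_0-\tfrac12x\,\delta(\sigma_0).
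\end{align*}
\end{lemma}

\begin{proof}
In the coordinates $z,\epsilon$ we have
$$
\partial_{p_1}=\frac{\partial_z+\epsilon^3z\,\partial_\epsilon}{1-\epsilon z},\qquad
\partial_{p_2}=-\frac{\epsilon\,(\partial_z+\epsilon^2\partial_\epsilon)}{2(1-\epsilon z)} .
$$
Modulo $\epsilon^2$ this gives $\partial_{p_2}=-\frac12\epsilon\partial_z$ and $\partial_{p_1}^m=\partial_z^m+\epsilon\bigl(mz\partial_z^m+\binom m2\partial_z^{m-1}\bigr)$. Hence
$$
a\circ_2a'=a\circ a'-\tfrac12\epsilon\,a_z\circ\delta(a')+O(\epsilon^2).
$$
Also $T/\tau=K+\epsilon(a_1K-K_x)+O(\epsilon^2)$.

Now expand the identity $(T/\tau)\circ_2\sigma_\pi=\pi T/\tau$. The constant term is $K\circ\sigma_0=\pi K$. This is the first formula, and \eqref{intertwine} gives the second. The coefficient of $\epsilon$ is
$$
K\circ\sigma_1+(a_1K-K_x)\circ\sigma_0-\tfrac12K_z\circ\delta(\sigma_0)=\pi(a_1K-K_x).
$$
The terms containing $a_1$ cancel. Substitute
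$$
K_x\circ\sigma_0=\pi_xK+\pi K_x-K\circ\partial_x\sigma_0,\qquad K_z=K\circ x-xK ,
$$
and use $K\circ\delta(\sigma_0)=B\circ K$. The result is the third formula.
\end{proof}

Let $\kk$ be the fraction field of the polynomial-exponential functions of $t_2,\ldots,t_M$. Let $\Gamma\subset\C$ be the group generated by those $\mu$ for which $e^{\mu x}$ occurs in $\sigma_0$ or $\sigma_1$. Since $\pi$ is the leading coefficient of $\sigma_0$, we have $\Gamma\neq0$. Choose a basis $\mu_1,\ldots,\mu_r$ of $\Gamma$ and put
$$
v_i=e^{\mu_ix},\qquad F=\kk(x,v_1,\ldots,v_r),\qquad R=\bigoplus_{\mu\in\Gamma}\kk(z)[x]\,e^{\mu x}.
$$
The field $F$ has transcendence degree $r+1$ over $\kk$, and $\kk$ is its field of $\partial_x$-constants. The space $R$ is a ring under $\circ$. It is stable under $\delta$ and under taking adjoints.

The coefficient of $z^{-1}$ in $K\circ\sigma_0=\pi K$ shows that $\sigma_0$ has no term in $z^{-1}$. For $j\ge1$, the coefficient of $z^{-j-1}$ then expresses $ja_j\pi_x$ through $a_1,\ldots,a_{j-1}$ and the derivatives of the coefficients of $\sigma_0$. As $\pi_x\ne0$, all the $a_j$ lie in $F$.

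Following the idea of the Fourier algebra \cite{CY}, define
$$
\mathcal F=\{Y\in F[\partial]:K^{-1}\circ Y\circ K\in R\},\qquad A=\mathcal F\cap F .
$$
The ring $\mathcal F$ contains $\kk$, $\pi$, $B$ and $B'$. By \eqref{intertwine} it is stable under $\delta_U$.

\begin{lemma}\label{lem:large}
The ring $A$ contains $r+1$ elements that are algebraically independent over $\kk$.
\end{lemma}

\begin{proof}
Let $F_0$ be the fraction field of $A$. We must show that $F$ is algebraic over $F_0$.

\emph{Step 1: the field $F_0$ contains $x$ and $U_x$, and is stable under $\partial_x$ and $\partial_y$.} The commutators $[B,\pi]=-2\pi_x^2$ and $[B',\pi]=x\pi_x^2$ lie in $A$. So $x\in F_0$.

If $Y\in\mathcal F$ has order $m$ and $f\in A$, then $\operatorname{ad}_f^{m+1}Y=0$, and so $f^{m+1}Y\in\mathcal F\circ f$. It follows that the operators $f^{-1}Y$, with $0\ne f\in A$ and $Y\in\mathcal F$, form a ring $\mathcal F'$. This ring is stable under $\delta_U$, and $\mathcal F'\cap F=F_0$.

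Hence $\mathcal F'$ contains $\delta_U(x)=-2\partial$ and $\delta_U(\partial)=U_x$. For $f\in F_0$ it contains $f_x=[\partial,f]$ and $f_y=\delta_U(f)+f_{xx}+2f_x\partial$.

\emph{Step 2: a derivation.} Suppose that $F$ is not algebraic over $F_0$. Then the derivations of $F$ that vanish on $F_0$ form a nonzero vector space over $F$. Since $F_0\supset\kk(x)$, each has the form $\dd=\sum\chi_i\,v_i\,\partial/\partial v_i$.

By Step 1 this space is stable under commutators with $\partial_x$ and $\partial_y$, which act by differentiating the $\chi_i$. Choose $\dd\ne0$ with as few nonzero $\chi_i$ as possible, one of them equal to $1$. Then every $\chi_i$ is independent of $x$ and $y$. So $\dd$ commutes with $\partial_x$ and $\partial_y$, and
$$
\dd(fe^{\mu x})=\chi(\mu)fe^{\mu x}\qquad\text{for } f\in\kk(x),
$$
where $\chi:\Gamma\to\kk$ is a nonzero additive map.

We claim that $\dd a\in\kk(x)$ implies $\dd a=0$ for $a\in F$. Order $\Gamma$ lexicographically and expand $a$ as a formal series $\sum f_\mu e^{\mu x}$ with $f_\mu\in\kk(x)$ and well ordered support. The derivation $\dd$ acts termwise, and $\chi(0)=0$. So $\dd a$ has no term with $\mu=0$, which proves the claim.

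\emph{Step 3: the contradiction.} Since $\dd U_x=0$, we have $\partial_x^2\,\dd a_1=0$. Thus $\dd a_1\in\kk[x]$, and so $\dd a_1=0$ and $\dd U=0$. The second flow in \eqref{flows} gives
$$
2\partial_xa_{j+1}=(\partial_y-\partial_x^2-U)a_j .
$$
By induction and the claim, $\dd a_j=0$ for all $j$. Also $\dd\pi=0$. By Lemma~\ref{lem:extra}, $\dd$ therefore annihilates every coefficient of $\sigma_0$ and $\sigma_1$. So $\chi$ vanishes on a set that generates $\Gamma$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:rational}
The symbols of $K$ and of $(K^*)^{-1}$ are rational functions of $z$ with denominators in $\C[z]$.
\end{lemma}

\begin{proof}
Let $R_m\subset R$ be the $\kk(z)$-span of the functions $x^jv_1^{m_1}\cdots v_r^{m_r}$ with $0\le j\le m$ and $|m_i|\le m$. Then
$$
R_m\circ R_{m'}\subset R_{m+m'},\qquad\dim R_m=(m+1)(2m+1)^r .
$$
Take $f_0,\ldots,f_r\in A$ as in Lemma~\ref{lem:large}, and choose $c$ so that all $K^{-1}\circ f_i\circ K$ lie in $R_c$.

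Suppose that $Y_1,\ldots,Y_l\in R_{m_0}$ and that the symbols $K\circ Y_j$ are linearly independent over $F(z)$. Consider the elements
$$
(K^{-1}\circ f^\alpha\circ K)\circ Y_j\in R_{cm+m_0},
$$
where $f^\alpha$ runs over the monomials of degree at most $m$ in the $f_i$. Composition with $K$ on the left is $\kk(z)$-linear and sends them to $f^\alpha(K\circ Y_j)$. So they are linearly independent over $\kk(z)$, and
$$
l\binom{m+r+1}{r+1}\le\dim R_{cm+m_0}.
$$
Letting $m\to\infty$ gives $l\le(r+1)!\,2^rc^{r+1}$. Hence $K\circ R$ spans a finite dimensional space over $F(z)$.

We have $K\circ x^j=(x+\partial_z)^jK$ and $K\circ v_1^j=v_1^jK(z+j\mu_1)$. So the series $K\in F((z^{-1}))$ satisfies a linear differential equation in $z$ and a linear difference equation with step $\mu_1$, both over $F(z)$.

As an abstract field, $F$ embeds in $\C$. After rescaling $z$, Theorem~\ref{thm:SS} shows that the image of $K$ is rational. A series with coefficients in $F$ that is rational over an extension of $F$ is rational over $F$. Therefore $K\in F(z)$.

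Let $\zeta$, in the algebraic closure of $F$, be a pole of $K$ of order $m$. In the equation
$$
K_y=K_{xx}+2zK_x+UK,
$$
the pole of order $m+2$ at $z=\zeta$ forces $\zeta_x=0$. Then $e^{-\xi}B_k\psi$ has a pole of order at most $m$ there, and \eqref{flows} forces $\partial_{t_k}\zeta=0$ for all $k\le M$. So $\zeta\in\C$.

For $K^\dagger=(K^*)^{-1}$ and $f\in A$ we have
$$
(K^\dagger)^{-1}\circ f\circ K^\dagger=(K^{-1}\circ f\circ K)^*\in R .
$$
The same argument therefore applies to $K^\dagger$, using the equations for $\psi^*$ in \eqref{flows}.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $M\geq N\geq2$. A tau function of the KP hierarchy is a soliton if and only if its $N$-point wave function has an eigenvalue that is not a polynomial in $x$.
\end{theorem}

\begin{proof}
If $\tau$ is a soliton, Corollary~\ref{cor:all} gives the eigenvalues $\tau^{N+1}e^{\mu x}$. At most one value of $\mu$ makes this a polynomial in $x$.

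Conversely, suppose that such an eigenvalue exists. By Lemma~\ref{lem:rational},
$$
K=K_1\circ q_1(\partial)^{-1},\qquad K^{-1}=q_2(\partial)^{-1}\circ K_2 ,
$$
where $q_1,q_2\in\C[z]$ are monic and $K_1,K_2$ are monic differential operators. It follows that $K_2\circ K_1=(q_1q_2)(\partial)$.

The coefficients of $K_1$ and $K_2$ lie in $\C[[t]][\tau^{-1}]$, so we may restrict them to the $x$-axis. There $K_1$, of order $n=\deg q_1$, maps the kernel of $(q_1q_2)(\partial)$ into the kernel of $K_2$. Counting dimensions, $K_1$ annihilates an $n$-dimensional space of polynomial-exponential functions.

This space is $\{c(e^{xz}):c\in C\}$ for some $C\subset\D$. Hence $\psi=z^nq_1(z)^{-1}\psi_C$ on the $x$-axis. If $\beta_1,\ldots,\beta_n$ are the roots of $q_1$, the right side is the wave function of $\tau_C\,e^{-\sum\xi(t,\beta_i)}$. So $\tau$ is a constant multiple of this soliton.
\end{proof}

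\section{Examples}

\subsection*{A rational solution}
Take $\tau=x$ and $M=N=2$, so that
$$
\Psi_2=\Bigl(1-\frac{z_1+z_2}{xz_1z_2}\Bigr)e^{xp_1+yp_2}.
$$
Condition \eqref{criterion} says that $x$ divides both $\pi_x$ and $\pi_{xx}-\pi_y$. For $\pi=y+x^2/2$ we find $\sigma_\pi=\pi+s_2-s_1^2$, that is,
$$
\Bigl(\partial_{p_2}+\tfrac12\partial_{p_1}^2-\frac1{z_1^2}-\frac1{z_1z_2}-\frac1{z_2^2}\Bigr)\Psi_2=\Bigl(y+\frac{x^2}2\Bigr)\Psi_2 .
$$

\subsection*{A line soliton}
Take $M=N=2$ and $\tau=1+e^\theta$, where $\theta=\xi(t,\alpha)-\xi(t,\beta)$ and $\alpha\ne\beta$. Put $\lambda=(\alpha-\beta,\alpha^2-\beta^2)$ and
$$
g_j=\Trans_\lambda^j\bigl[(z_1-\alpha)(z_2-\alpha)\bigr].
$$
Then $g_1=(z_1-\beta)(z_2-\beta)$ and $T=1+e^\theta g_0/g_1$. The sequence $g_j$ is quadratic in $j$, so its third differences vanish. Using this to solve $T\circ\sigma=\pi T$ gives
$$
\Lambda=\Trans_\lambda^{-1}+\Bigl(\frac{g_0}{g_1}-\frac{g_{-1}}{g_0}\Bigr)+\Bigl(\frac{3g_0+g_2}{g_1}-\frac{g_0^2}{g_1^2}\Bigr)\Trans_\lambda+\frac{g_0g_3}{g_1g_2}\,\Trans_\lambda^2 .
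$$
The eigenvalue is $e^{-\theta}\tau^3-3=e^{-\theta}+3e^\theta+e^{2\theta}$. It depends on $x$ and $y$, and the operator depends on neither.

\subsection*{The two-soliton of \cite{K}}
Take $M=N=1$, $c_1=\Delta(0,1)+\Delta(0,-1)$ and $c_2=\Delta(0,2)+\Delta(0,0)$. Then $\tau=e^{3x}+2e^x+e^{-x}$. The operator given in \cite{K} has five translations and the eigenvalue $e^{-x}\tau^2$. Corollary~\ref{cor:all} allows the antiderivative $\pi=\frac13e^{3x}+2e^x-e^{-x}$, for which three translations suffice:
$$
\Lambda=z^{-2}\circ\Bigl(\frac{(z-1)(z-2)}{3(z+1)(z+2)}\Trans_3+\frac{2(z^3-3z-4)}{(z^2-1)(z+2)}\Trans_1-\frac{z+1}{z-1}\Trans_{-1}\Bigr)\circ z^2 .
$$

\subsection*{Theorem~\ref{thm:converse} fails for $N=1$}
The series
$$
\psi(x,z)=e^{xz}\sum_{k\geq0}\frac{e^{2kx}}{k!\,(z+1)\cdots(z+k)}
$$
is the restriction of a KP wave function to the $x$-axis. It satisfies
$$
(\partial^2-4e^{2x})\psi=z^2\psi,\qquad\Bigl(\Trans_{-1}-\frac1{z(z+1)}\Trans_1\Bigr)\psi=e^{-x}\psi .
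$$
Its coefficient $a_j$ has degree $j$ in $e^{2x}$, whereas the $a_j$ of a soliton span a finite dimensional space. So $\psi$ does not come from a soliton.

\subsection*{The hypothesis on $\pi$ cannot be dropped}
Let $\zeta=z+z^{-1}$. The point $\C[\zeta]$ of Sato's Grassmannian has $\psi=e^{x\zeta+y(\zeta^2-2)}$ for $M=2$. It is not a soliton, since $\psi e^{-\xi}$ is not rational in $z$. Its two-point wave function is
$$
\Psi_2=\frac{\Wr(\psi(z_1),\psi(z_2))}{z_2-z_1}=(1-s_2)\,e^{x\tilde p_1+y\tilde p_2},
$$
where $\tilde p_1=\zeta_1+\zeta_2$ and $\tilde p_2=\zeta_1^2+\zeta_2^2-4$. These are independent rational functions of $p$. So $(1-s_2)\circ\partial_{\tilde p_1}\circ(1-s_2)^{-1}$ belongs to $\T$, and it has the eigenvalue $x$.

\section{Conclusions}

For $N=1$, Corollary~\ref{cor:all} recovers the bispectrality asserted in Theorem~\ref{thm:K}, and \eqref{formula} extends the formula of \cite{K}, which rests on \cite{BHY}. The idea that an antiderivative of the Wronskian is an eigenvalue goes back to Reach \cite{R1,R2}; see also \cite{L}. For exceptional Hermite polynomials, the analogous divisibility condition was shown in \cite{GKKM} to be sufficient, and to be necessary when the zeros are simple. Theorem~\ref{thm:main} with $N=1$ should be seen as the soliton form of those results. Other work with one spectral parameter treats the trigonometric solitons \cite{Ha,HI} and matrix coefficients \cite{GHY}.

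In several variables, bispectral operators have been obtained by higher dimensional Darboux transformations \cite{BK,HK} and from systems of Calogero--Moser type \cite{Ch}. Commuting partial differential operators attached to higher dimensional varieties were constructed in \cite{N,Ro}, and the operators $L_f$ of Lemma~\ref{lem:factor} are in that spirit. To our knowledge, the spectral equations for $N\geq2$, the description \eqref{criterion} of their eigenvalues, and the characterization in Theorem~\ref{thm:converse} are new. The last of these shows, for instance, that a finite-gap solution that is not a soliton satisfies no two-point equation \eqref{eigen} with an exponential in $x$ in its eigenvalue.

Two cases are not settled in closed form. When $M\le2$ and \eqref{H} fails, the exact test for an eigenvalue is condition (3) of Lemma~\ref{lem:poles}, and we have not reduced it to congruences like \eqref{criterion}. We have also not classified the tau functions whose eigenvalues are all polynomial in $x$. The last example shows that such a classification must allow for changes of the spectral parameter.

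\end{document}
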